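\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tY}{\widetilde{\mathcal{Y}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\begin{document}
\title[The F-theory/CHL correspondences and binary quartics]{On the F-theory/CHL string correspondences and the invariants of binary quartics}
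\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Clingher and Malmendier on algebraic correspondences between K3 surfaces polarized by $H\oplus N$ and those polarized by $H\oplus E_8(-2)$ or $H\oplus D_4(-1)^{\oplus 2}$. Their argument through the Brauer group is replaced by an elementary fact: any two binary forms of degrees four and six are the invariants of a binary quartic whose coefficients are quadratic forms. The proof applies to every member of the three families, with no assumption on the Picard number or the singular fibers.
\end{abstract}
\maketitle

\section{Introduction}
Three even lattices of signature $(1,9)$ govern the geometry in this article:
\begin{equation}
\label{eqn:lattices}
 H\oplus N\,,\qquad H\oplus E_8(-2)\,,\qquad H\oplus D_4(-1)^{\oplus 2}\,.
\end{equation}
We write $H$ for the hyperbolic plane, $D_4$ and $E_8$ for the positive definite root lattices, and $L(\lambda)$ for $L$ with its form multiplied by $\lambda$. The Nikulin lattice $N$ is generated by eight pairwise orthogonal vectors of square $-2$ and half of their sum. For each $L$ in~\eqref{eqn:lattices}, the complex $L$-polarized K3 surfaces have a moduli space $\fM_L$ of dimension ten.

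Clingher and Malmendier \cite{CM} interpret $\fM_{H\oplus E_8(-2)}$ as the moduli space of the seven-dimensional CHL string, and $\fM_{H\oplus N}$ as that of its F-theory dual. Their main result \cite[Thm.~4.7]{CM} expresses this duality geometrically. It states that every member of $\fM_{H\oplus N}$ is in algebraic correspondence with a member of each of the other two families, and that all members of those families are reached. The correspondences are \emph{double-quadrics}, that is, resolved double covers of $\PP^1\times\PP^1$.

Starting from $\fM_{H\oplus N}$, one finds the double-quadric by factoring a binary octic. The difficulty lies in the opposite direction. There the proof in \cite{CM}, which builds on work of van Geemen \cite{vG}, selects a suitable class of order two in the Brauer group and realizes its kernel as the transcendental lattice of a second K3 surface. It obtains a projective model of that surface from the theory of linear systems on K3 surfaces. It then identifies the two genus-one fibrations of the model using Ogg--Shafarevich theory, a lattice isomorphism, and a classification of Jacobian elliptic fibrations.

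We replace this chain of arguments by one statement about polynomials. All surfaces in the duality can be written down from a single form $P(s,t;U,V)$ of bi-degree $(4,2)$. As a quartic in $(s,t)$, it has two invariants $f(U,V)$ and $g(U,V)$, and these are the Weierstrass data on the CHL side. We show that the map $P\mapsto(f,g)$ is surjective. The main point is that $f=g=0$ forces $P$ to be divisible by a cube, and this cube cannot involve $U,V$, since $P$ is only quadratic in them. A comparison of two-forms then shows that the surfaces so obtained are K3 surfaces, without any analysis of their singularities.

The equations of the surfaces, and the section used in Proposition~\ref{prop:diagram}, are due to Clingher and Malmendier. They rest on formulas of Hermite, as explained by Weil \cite{Weil}. For rational elliptic surfaces with twelve nodal fibers, a geometric counterpart of our surjectivity statement is contained in the work of Vakil \cite{Vakil}, who uses Mordell--Weil lattices and the trigonal construction. Our method is Hilbert's method of null forms \cite{Hilbert}, made elementary by the use of shortest vectors as in Kempf--Ness \cite{KN}; related null cones are studied in \cite{KW}. The Weierstrass models of the three families are known, at least for general members; see \cite{vGS,HS,CG,CM}. We derive them for all members, so that no result of \cite{CM} is assumed.

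The article is organized in the following way. Section~\ref{sec:models} translates the three lattice polarizations into Weierstrass equations. Section~\ref{sec:duality} contains the new argument and ends with the duality statement, Theorem~\ref{thm:duality}. In Section~\ref{sec:summary} we review what the proof uses.

\section{Weierstrass models of the K3 surfaces}
\label{sec:models}
\subsection{Notions for Jacobian elliptic K3 surfaces}
For a K3 surface $\cS$, we write $\cS\in\fM_L$ if there is a primitive embedding $L\hookrightarrow\NS(\cS)$ whose image contains a nef class of positive square. A \emph{root} is a class of square $-2$. We call an equation \emph{admissible} if the projective surface it defines has at worst rational double points. In that case the name of the equation also denotes the minimal resolution. The following facts are standard.

\begin{enumerate}
\item[(F1)] (\cite[Lectures II--IV]{Miranda}) For binary forms $F,G$ of degrees $8,12$, the Weierstrass equation $y^2=x^3+Fx+G$ is admissible if and only if $4F^3+27G^2\neq0$ and no point of $\PP^1$ has both $\ord F\ge4$ and $\ord G\ge6$. The admissible equations define exactly the Jacobian elliptic K3 surfaces. Isomorphisms over $\PP^1$ that respect the zero sections are of the form $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ with $\lambda\in\CC^\times$. A fiber has Dynkin type $D$ or $E$ if and only if $\ord F\ge2$ and $\ord G\ge3$ at its base point.

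\item[(F2)] (\cite[Sec.~3.2]{CD}) Up to a Hodge isometry, every copy of $H$ in $\NS(\cS)$ is spanned by the fiber class $e$ and the zero section $\sigma$ of a Jacobian elliptic fibration. The \emph{frame} $M=\langle e,\sigma\rangle^\perp\subset\NS(\cS)$ is negative definite. Its roots form a root system $\Phi$, the fiber components disjoint from $\sigma$ form a basis $\Delta$ of $\Phi$, and $M/\ZZ\Phi$ is the Mordell--Weil group.

\item[(F3)] (\cite[Ch.~VI, \S1.7, Prop.~24]{Bourbaki}, \cite[Thm.~1.12]{Humphreys}) If $K\subset M$ is a primitive sublattice, any basis of the root system $\Phi\cap K$ extends to a basis of $\Phi$. An element of the Weyl group of $\Phi$ that fixes $K^\perp$ pointwise is a product of reflections in roots of $K$.

\item[(F4)] (\cite{NikulinK}) A K3 surface contains at most $16$ disjoint smooth rational curves. If a non-empty set of such curves is \emph{even}, meaning that its sum lies in $2\NS(\cS)$, then it has $8$ or $16$ members.

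\item[(F5)] (\cite{NikulinA}, \cite[Secs.~1.3, 2.1]{vGS}) The anti-invariant sublattice of $H^2(\cS,\ZZ)$ under a symplectic involution is isometric to $E_8(-2)$ and lies in $\NS(\cS)$.

\item[(F6)] (Torelli theorem, \cite[Ch.~7]{Huybrechts}) A Hodge isometry of $H^2(\cS,\ZZ)$ that fixes an ample class is induced by a unique automorphism.
\end{enumerate}

The class $\sigma+3e$ is the pull-back of an ample class on the Weierstrass model. Hence, by (F2), $\cS\in\fM_{H\oplus K}$ if and only if $K$ embeds primitively into the frame of some Jacobian elliptic fibration on $\cS$.

\subsection{K3 surfaces with a 2-torsion section}
For binary forms $A,B$ of degrees $4,8$, consider
\begin{equation}
\label{eqn:X}
 \cX:\quad y^2=x\big(x^2-A(s,t)\,x+B(s,t)\big)\,.
\end{equation}
A Jacobian elliptic K3 surface has such an equation exactly when it has a section of order two. Indeed, a rational zero of $x^3+Fx+G$ is integral over $\CC[s,t]$, so it is a form of degree four and can be translated to $x=0$. This describes the first family:

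\begin{proposition}
\label{prop:X}
A K3 surface lies in $\fM_{H\oplus N}$ if and only if it is defined by an admissible Equation~\eqref{eqn:X}.
\end{proposition}
\begin{proof}
Let $N\subset M$ be primitive. The only roots of $N$ are its eight defining roots and their negatives. By (F3), the eight roots are part of a $\ZZ$-basis of $\ZZ\Phi$. Their half-sum therefore has order two in $M/\ZZ\Phi$.

Conversely, an element of order two in $M/\ZZ\Phi$ is represented by $\frac12\sum_{\alpha\in I}\alpha$ for some non-empty $I\subset\Delta$. This class pairs integrally with each $\alpha\in I$, so each $\alpha\in I$ has an even number of neighbors in $I$. The Dynkin diagram is a forest, so there are no edges within $I$. Thus $I$ is an even set of disjoint curves. They are also disjoint from $\sigma$, and (F4) gives $|I|=8$. Together with their half-sum they generate a copy of $N$ in $M$. It is primitive: any class in $M\cap\QQ I$ has coefficients in $\frac12\ZZ$, and $I$ has no non-empty proper even subset.
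\end{proof}

\subsection{K3 surfaces obtained from a rational elliptic surface}
For binary forms $f,g$ of degrees $4,6$, consider the equation $\cR$, its quadratic twist $\tY$, and its quadratic base change $\cY$:
\begin{align}
\label{eqn:R}
 \cR:\quad y^2&=x^3+f(U,V)\,x+g(U,V)\,,\\
\label{eqn:Yt}
 \tY:\quad y^2&=x^3+U^2V^2f(U,V)\,x+U^3V^3g(U,V)\,,\\
\label{eqn:Y}
 \cY:\quad y^2&=x^3+f(u^2,v^2)\,x+g(u^2,v^2)\,.
\end{align}
The last two describe the remaining families:

\begin{proposition}
\label{prop:Y}
A K3 surface lies in
\begin{enumerate}
\item $\fM_{H\oplus D_4(-1)^{\oplus2}}$ if and only if it is defined by an admissible Equation~\eqref{eqn:Yt},
\item $\fM_{H\oplus E_8(-2)}$ if and only if it is defined by an admissible Equation~\eqref{eqn:Y}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By (F1), a fibration can be written as in Equation~\eqref{eqn:Yt} exactly when it has at least two fibers of type $D$ or $E$. Let $K=D_4(-1)^{\oplus2}$ be primitive in $M$. By (F3), the Dynkin diagram of $\Phi$ has two trivalent vertices, and hence two components of type $D$ or $E$. Conversely, two such components contain two subdiagrams $D_4$. These span a copy of $K$ that contains all roots of $M\cap\QQ K$. Every non-zero class in $D_4^\vee/D_4$ has a representative of square $1$, so every proper even overlattice of $K$ contains an additional root. Hence $K$ is primitive.

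(2) In the chart $v=1$, the map $(u,x,y)\mapsto(-u,x,-y)$ is an involution of $\cY$ that preserves $du\wedge dx/y$, $e$, and $\sigma$. By (F5), its anti-invariant lattice is a primitive copy of $E_8(-2)$ in $M$.

For the converse we adapt an argument of Nikulin \cite{NikulinA}. Let $K=E_8(-2)$ be primitive in $M$. Since $K^\vee=\frac12K$, the map $j$ that is $-1$ on $K$ and $+1$ on $K^\perp$ is a Hodge isometry of $H^2(\cS,\ZZ)$. It fixes $e$ and $\sigma$. Choose $r$ in the Weyl group of $\Phi$ with $rj(\Delta)=\Delta$, and define $\rho\in\QQ\Phi$ by $\rho\cdot\alpha=1$ for all $\alpha\in\Delta$. Then $rj$ fixes $n(\sigma+3e)+\rho$, which is ample for large $n$. By (F6), $rj=\iota^*$ for a symplectic automorphism $\iota$ preserving the fibration and its zero section.

The square $(rj)^2=r\cdot jrj^{-1}$ lies in the Weyl group and preserves $\Delta$, so $\iota^2=1$. Since $K$ has no roots, (F3) shows that $j$ is not in the Weyl group, so $\iota\neq1$. By (F1), in a suitable coordinate on the base, $\iota(u,x,y)=(\varepsilon u,\lambda^2x,\lambda^3y)$ with $\varepsilon=\pm1$. Invariance of $du\wedge dx/y$ gives $\lambda=\varepsilon$, and $\iota\ne1$ then gives $\varepsilon=-1$. Thus $F$ and $G$ are even in $u$, as in Equation~\eqref{eqn:Y}.
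\end{proof}

\section{The algebraic description of the duality}
\label{sec:duality}
\subsection{Double-quadrics and their relative Jacobians}
A binary quartic $q=\sum_{i=0}^4a_is^it^{4-i}$ over a field $k\supset\CC$ has the $\SL_2$-invariants
\begin{equation}
\label{eqn:hermite}
\begin{split}
 f&=-4a_0a_4+a_1a_3-\tfrac13a_2^2\,,\\
 g&=-\tfrac83a_0a_2a_4+a_0a_3^2+a_1^2a_4-\tfrac13a_1a_2a_3+\tfrac2{27}a_2^3\,,
\end{split}
\end{equation}
and its discriminant is $-(4f^3+27g^2)$. Suppose that the discriminant is non-zero. Hermite's classical result, see \cite{Weil} or \cite[Sec.~3.1]{AKM}, states that the genus-one curve $w^2=q$ has the Jacobian $y^2=x^3+fx+g$ over $k$, and maps onto it with degree four. In the chart $t=1$, with primes denoting $d/ds$, the map is
\begin{equation}
\label{eqn:cover}
 x=\frac{q'^2}{4q}-\frac{q''}{3}\,,\qquad y=\frac{w\,x'}{2}\,,\qquad\text{so that}\qquad\frac{dx}{y}=2\,\frac{ds}{w}\,.
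\end{equation}
Replacing $x$ by $x+a_2/3$ brings the Jacobian into the form
\begin{equation}
\label{eqn:jac}
 y^2=x^3+a_2x^2+(a_1a_3-4a_0a_4)\,x+(a_0a_3^2+a_1^2a_4-4a_0a_2a_4)\,.
\end{equation}

Now let $Q(s,t;u,v)$ be a form of bi-degree $(4,4)$. The double cover $w^2=Q$ of $\PP^1\times\PP^1$ has trivial dualizing sheaf and $h^1(\mathcal{O})=0$. If it is admissible, its minimal resolution is therefore a K3 surface. Applying Equations~\eqref{eqn:hermite} to $Q$ as a quartic in $(s,t)$, we obtain a Weierstrass equation with coefficients of degrees $8$ and $12$. We call it the \emph{relative Jacobian} over $\PP(u,v)$. The two equations are admissible together:

\begin{lemma}
\label{lem:admissible}
The equation $w^2=Q$ is admissible if and only if its relative Jacobian is admissible.
\end{lemma}
\begin{proof}
Suppose first that $h^2$ divides $Q$ for an irreducible form $h$. Then the double cover is singular along a curve. If $h$ involves $s,t$, the discriminant of the relative Jacobian is zero. Otherwise, its two coefficients are divisible by $h^4$ and $h^6$. In both cases neither equation is admissible.

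If $Q$ is square-free, the discriminant is non-zero by Gauss's lemma, and both surfaces are normal. Their dualizing sheaves are generated by $du\wedge ds/w$ and $du\wedge dx/y$, respectively. The rational double points are exactly the canonical surface singularities \cite[Sec.~4.2]{KM}. Thus each equation is admissible if and only if its generator $\omega$ is regular on a resolution, or equivalently, $\int\omega\wedge\overline\omega<\infty$. The map~\eqref{eqn:cover} is dominant of finite degree and pulls back the second generator to twice the first. Hence one integral is finite if and only if the other is.
\end{proof}

\subsection{The surfaces attached to a form of bi-degree \texorpdfstring{$(4,2)$}{(4,2)}}
Let $\mathbf{V}$ be the vector space of forms $P(s,t;U,V)$ of bi-degree $(4,2)$. We expand $P\in\mathbf{V}$ in two ways:
\begin{equation}
\label{eqn:P}
 P=C(s,t)\,U^2-A(s,t)\,UV+D(s,t)\,V^2=\sum_{i=0}^4a_i(U,V)\,s^it^{4-i}\,.
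\end{equation}
Set $B=CD$, and define $f(U,V)$ and $g(U,V)$ by Equations~\eqref{eqn:hermite}. In this way $P$ determines the equations $\cX,\cR,\tY,\cY$ of Section~\ref{sec:models}, as well as
\begin{align*}
 \cF&:\quad W^2=UV\,P(s,t;U,V)\,,\\
 \cG&:\quad w^2=P(s,t;u^2,v^2)\,,\\
 \cX'&:\quad y^2=x\big(x^2+2A\,x+A^2-4B\big)\,.
\end{align*}
Following \cite{CM}, we denote by $\fW$ and $\fW'$ the families of K3 surfaces of the forms $\cF$ and $\cG$, respectively. For $\fW$, the branch curve is the union of two lines of one ruling and a residual divisor. For $\fW'$, it is invariant under $[u:v]\mapsto[u:-v]$. These surfaces fit together as in Figure~\ref{fig:duality}, which is the duality diagram of \cite{CM}:

\begin{figure}[ht]
\[
\xymatrix@C=3.2pc{
 \cX'\ar@<-2pt>[d] & \cG\ar[l]_{\mathrm{Jac}^0}\ar[dl]\ar[d]\ar[r]^{\cong} & \cY\ar[d]\ar[dr]\\
 \cX\ar@<-2pt>[u] & \cF\ar[l]^{\cong}\ar[r]_{\mathrm{Jac}^0} & \tY & \cR
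}
\]
\caption{The surfaces attached to $P$. An arrow $\mathrm{Jac}^0$ points to a relative Jacobian. Unlabeled arrows are rational maps of degree two.}
\label{fig:duality}
\end{figure}

\begin{proposition}
\label{prop:diagram}
Let $P\in\mathbf{V}$. If one of the six equations $\cX,\cF,\tY,\cY,\cG,\cX'$ is admissible, then all are. In that case $\cR$ is a rational elliptic surface and all relations in Figure~\ref{fig:duality} hold. The arrows $\mathrm{Jac}^0$ are realized by rational maps of degree four.
\end{proposition}
\begin{proof}
Over $\PP(s,t)$, the quartics defining $\cF$ and $\cG$ have the coefficients $(0,D,-A,C,0)$ and $(D,0,-A,0,C)$. By Equation~\eqref{eqn:jac}, the relative Jacobians are $\cX$ and $y^2=(x-A)(x^2-4B)$. The latter becomes $\cX'$ on replacing $x$ by $x+A$. For the other ruling, the coefficients are $UVa_i(U,V)$ and $a_i(u^2,v^2)$, so the relative Jacobians are $\tY$ and $\cY$.

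By Lemma~\ref{lem:admissible}, it remains for the first claim to compare $\tY$ and $\cY$, for which we use (F1). Both require $4f^3+27g^2\neq0$. Over a point with $UV\neq0$, both exclude exactly the case $\ord f\ge4$, $\ord g\ge6$. Over a point with $UV=0$, both exclude exactly the case $\ord f\ge2$, $\ord g\ge3$. So they are admissible together. When they are, Equation~\eqref{eqn:R} is a minimal Weierstrass equation with coefficients of degrees $4$ and $6$, and hence defines a rational elliptic surface.

A genus-one curve with a rational point is isomorphic to its Jacobian, and birational K3 surfaces are isomorphic. The generic fiber of $\cF\to\PP(s,t)$ has the point $U=W=0$, so $\cF\cong\cX$. Next, choose a zero $[s_0:t_0]$ of the octic $A^2-4CD$. Then $P(s_0,t_0;U,V)=\ell(U,V)^2$ for a linear form $\ell$, possibly zero. The generic fiber of $\cG\to\PP(u,v)$ thus has the point $(s,t,w)=(s_0,t_0,\ell(u^2,v^2))$, so $\cG\cong\cY$.

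In the charts $v=V=1$, the maps of degree two are
\begin{align*}
 \cG\dashrightarrow\cF\cong\cX&:\quad(s,u,w)\mapsto(s,u^2,uw)\,,\\
 \cY\dashrightarrow\tY&:\quad(u,x,y)\mapsto(u^2,u^2x,u^3y)\,,\\
 \cY\dashrightarrow\cR&:\quad(u,x,y)\mapsto(u^2,x,y)\,,
\end{align*}
together with the usual two-isogeny $(x,y)\mapsto(y^2/x^2,\,y(B-x^2)/x^2)$ from $\cX$ to $\cX'$ and its dual. The maps of degree four are given by Equation~\eqref{eqn:cover}.
\end{proof}

\subsection{Connection to invariant theory}
We now show that no pair $(f,g)$ is missed by the construction. Consider the polynomial map
\[
 \Psi:\ \mathbf{V}\to\CC^5\oplus\CC^7\,,\qquad P\mapsto(f,g)\,.
\]
Its components are homogeneous of degrees $2$ and $3$ in $P$, and it is invariant under $\SL_2(\CC)$ acting on $(s,t)$. We first examine its zero fiber:

\begin{lemma}
\label{lem:null}
If $\Psi(P)=0$, then $0$ lies in the closure of the $\SL_2(\CC)$-orbit of $P$.
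\end{lemma}
\begin{proof}
We may assume $P\neq0$. Over an algebraic closure of $\CC(U/V)$, the quartic $P$ has discriminant zero, and hence a double root. Moving this root to $s=0$ makes $a_0=a_1=0$, and then $f=0$ forces $a_2=0$. So the root is at least triple. Irreducible polynomials have simple roots in characteristic zero. By Gauss's lemma, $h^3$ therefore divides $P$ for some form $h\in\CC[s,t,U,V]$ of positive degree in $(s,t)$. As $P$ has bi-degree $(4,2)$, the form $h$ has bi-degree $(1,0)$. After acting by $\SL_2(\CC)$, we may thus assume that $s^3$ divides $P$. Then $P(\varepsilon s,\varepsilon^{-1}t;U,V)\to0$ as $\varepsilon\to0$.
\end{proof}

The next statement takes the place of the Brauer group:

\begin{proposition}
\label{prop:onto}
The map $\Psi$ is surjective.
\end{proposition}
\begin{proof}
At the point $(a_0,\dots,a_4)=(0,U^2,0,V^2,0)$, the differential of $\Psi$ is
\[
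 \dot f=V^2\dot a_1+U^2\dot a_3\,,\qquad
 \dot g=V^4\dot a_0-\tfrac13U^2V^2\dot a_2+U^4\dot a_4\,.
\]
The $\dot a_i$ are arbitrary quadratic forms, so the differential is onto. Hence the image of $\Psi$ contains a non-empty Zariski open set, and is dense in the Euclidean topology.

To see that the image is closed, let $z_n\to z$ with $z_n$ in the image. Fix a norm on $\mathbf{V}$, and choose $P_n$ of smallest norm in the closed set $\Psi^{-1}(z_n)$. Suppose that $\|P_n\|\to\infty$. Along a subsequence, $P_n/\|P_n\|$ converges to a unit vector $P$, and $\Psi(P)=0$ by homogeneity. Lemma~\ref{lem:null} provides $\gamma\in\SL_2(\CC)$ with $\|\gamma P\|<1$. For large $n$ in the subsequence we get $\|\gamma P_n\|<\|P_n\|$, although $\Psi(\gamma P_n)=z_n$. This contradicts the choice of $P_n$. So $(P_n)$ has a convergent subsequence, and its limit is mapped to $z$.
\end{proof}

We can now deduce \cite[Thm.~4.7]{CM}. An algebraic correspondence between two surfaces is here a surface with dominant rational maps to both.

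\begin{theorem}
\label{thm:duality}
Every K3 surface in $\fM_{H\oplus N}$, $\fM_{H\oplus E_8(-2)}$, or $\fM_{H\oplus D_4(-1)^{\oplus2}}$ occurs in Figure~\ref{fig:duality} as $\cX$, $\cY$, or $\tY$, respectively, for some $P\in\mathbf{V}$. Moreover:
\begin{enumerate}
\item for each $\cX\in\fM_{H\oplus N}$ there is a $\cY\in\fM_{H\oplus E_8(-2)}$, and for each such $\cY$ there is such an $\cX$, with an algebraic correspondence between them given by a double-quadric $\cG\in\fW'$;
\item for each $\cX\in\fM_{H\oplus N}$ there is a $\tY\in\fM_{H\oplus D_4(-1)^{\oplus2}}$, and for each such $\tY$ there is such an $\cX$, with an algebraic correspondence between them given by a double-quadric $\cF\in\fW$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:X} and~\ref{prop:Y}, the given surface has an admissible Equation~\eqref{eqn:X}, \eqref{eqn:Y}, or~\eqref{eqn:Yt}. In the first case, factor $B=CD$ into two quartics and define $P$ by Equation~\eqref{eqn:P}. In the other two cases, Proposition~\ref{prop:onto} gives $P$ with $\Psi(P)=(f,g)$. By Proposition~\ref{prop:diagram}, all six equations attached to $P$ are admissible and Figure~\ref{fig:duality} holds. In particular $\cG\in\fW'$ and $\cF\in\fW$, and Propositions~\ref{prop:X} and~\ref{prop:Y} place $\cX,\cY,\tY$ in the stated moduli spaces. The correspondences are $\cX\dashleftarrow\cG\cong\cY$ and $\cX\cong\cF\dashrightarrow\tY$.
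\end{proof}

Lemma~\ref{lem:null} also shows that the choices in this proof are finite in number:

\begin{remark}
For an admissible Equation~\eqref{eqn:X}, there are at most $\frac12\binom84=35$ factorizations $B=CD$, up to scaling and exchanging the factors. For a pair $(f,g)$ with $4f^3+27g^2\neq0$, the fiber $\Psi^{-1}(f,g)$ consists of finitely many $\SL_2(\CC)$-orbits. Indeed, the components of $\Psi$ cut out the null cone by Lemma~\ref{lem:null}. By Hilbert's theorem \cite{Hilbert}, the ring of invariants is then finite over the subring they generate, so each fiber contains finitely many closed orbits. By the Hilbert--Mumford criterion, a form whose orbit is not closed is divisible by the square of a linear form in $(s,t)$, and so has $4f^3+27g^2=0$.
\end{remark}

\section{Summary and discussion}
\label{sec:summary}
The two sides of the duality are the two expansions of one polynomial in Equation~\eqref{eqn:P}. Every surface on the F-theory side occurs because binary forms factor. Every surface on the CHL side occurs because Equations~\eqref{eqn:hermite} can always be solved by quadratic forms $a_0,\dots,a_4$.

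Lattices and the Torelli theorem appear only in Section~\ref{sec:models}, to establish the Weierstrass models from which the proof in \cite{CM} also starts. From there on, the argument needs Hermite's formulas, the comparison of two-forms in Lemma~\ref{lem:admissible}, and Proposition~\ref{prop:onto}. It uses no Brauer classes, no existence theorem for K3 surfaces with given periods, no theory of projective models, and no classification of elliptic fibrations on a given K3 surface. Since no step assumes that the surfaces are general, those with higher Picard number or worse singular fibers need no separate treatment.

\end{document}
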